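\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Lp}{{\mathcal L}_+}
\DeclareMathOperator{\Wr}{Wr}

\title{Laurent Positivity for Populations\\ of Solutions to Bethe Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Veselov and Willox showed that the Burchnall--Chaundy polynomials, and two difference analogues of them, are Laurent polynomials in their values at the origin. We prove that these Laurent polynomials have non-negative coefficients, and that the same holds for the Wronskian recursions which generate solutions of the Bethe equations for an arbitrary generalized Cartan matrix, symmetrizable or not. For the differential recursions, and for difference recursions with unit step, we determine exactly which exponents give this property. We also prove a version for the XXX Bethe equations of every symmetrizable Kac--Moody algebra. The proofs proceed by unfolding the Cartan matrix to a tree. In type $A_1^{(1)}$ we obtain subtraction-free formulas as sums over tableaux.

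\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 82B23; 17B67; 13F60; 05E10.
\end{abstract}

\section{Introduction}

Fix a finite set $I$, a matrix $A=(a_{ij})_{i,j\in I}$ with $a_{ii}=2$ and with non-positive integers off the diagonal, and polynomials $T_i(x)$, $i\in I$. Write $\Wr(f,g):=fg'-f'g$. Given a tuple of polynomials $\bm y=(y_i(x))_{i\in I}$ and a node $i\in I$, one can try to replace $y_i$ by a solution $P$ of the equation
\begin{gather}
 \Wr(y_i,P)=T_i\prod_{j\neq i}y_j^{-a_{ij}}. \label{intro}
\end{gather}
Starting from $(1,\dots,1)$ and making such replacements at nodes $i_1,i_2,\dots$ in turn, one obtains a sequence of functions $P_1,P_2,\dots$. Each step involves one constant of integration, for which we take the value $c_k:=P_k(0)$.

When $A$ is the Cartan matrix of a Kac--Moody algebra, this is the \emph{generation procedure} of Mukhin and Varchenko~\cite{MV1}. The $P_k$ are then polynomials, the roots of a generic tuple so obtained solve the Bethe equations of the Gaudin model, and the closure of the set of all these tuples is called a \emph{population}. The oldest example has type $A_1^{(1)}$ and $T_i=1$. It reads
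\begin{gather}
 P_{k-2}P_k'-P_{k-2}'P_k=P_{k-1}^2,\qquad P_{-1}=P_0=1. \label{bc}
\end{gather}
Its solutions were found by Burchnall and Chaundy~\cite{BC}, and give the rational solutions of the KdV equation~\cite{AM}. Type $A_2^{(2)}$ gives the polynomials of Loutsenko~\cite{Lou}.

Veselov and Willox~\cite{VW} compared the polynomiality of solutions of~\eqref{bc} with the \emph{Laurent phenomenon} of Fomin and Zelevinsky~\cite{FZ2}. They showed that the coefficients of $P_k$ are Laurent polynomials in $c_1,\dots,c_k$, and they treated two difference analogues of~\eqref{bc} in the same spirit. For example,
\begin{gather}
 P_3=c_3+\frac{c_2^2+c_3}{c_1}\,x+c_1c_2\,x^2+\frac{c_1^3+c_2}{3}\,x^3+\frac{c_1^2}{3}\,x^4+\frac{2c_1}{15}\,x^5+\frac{x^6}{45}. \label{P3}
\end{gather}
No minus sign occurs in~\eqref{P3}, although solving~\eqref{intro} for $P$ produces many. In cluster algebras the Laurent phenomenon is accompanied by positivity~\cite{GHKK,LS}. This raises two questions. Does positivity hold for the coefficients of all the $P_k$? And for which matrices $A$ do these phenomena occur? To our knowledge neither has been answered, and we answer both here.

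Our first result, Theorem~\ref{mainthm}, says that for every generalized Cartan matrix and every sequence of nodes, $P_k$ is a finite linear combination of iterated integrals of the $T_i$. The coefficients do not depend on the $T_i$, and they are Laurent polynomials in $c_1,\dots,c_k$ with non-negative integer coefficients. We do not assume that $A$ is symmetrizable. The one condition needed is that $a_{ij}$ and $a_{ji}$ vanish together, and it cannot be dropped (Proposition~\ref{conv}). A consequence for real populations is Corollary~\ref{realcor}: for a reduced sequence of nodes, and $T_i$ with non-negative coefficients, the absence of roots of the $P_k$ on $[0,\infty)$ already forces all their coefficients to be non-negative.

In the differential case the Laurent property itself is formal, and the content of the theorem lies in the signs. For difference equations this is no longer so, because each step divides by a value $y_i(x)$ which is not a monomial. We consider these equations in Section~\ref{diffsec}. For equations with unit step we find the exact condition on the exponents under which the Laurent property holds. Under that condition, we prove that the coefficients of $P_k$ in the basis $\binom xn$ are positive Laurent polynomials (Theorem~\ref{unitthm} and Corollary~\ref{newton}). The equations attached to the XXX model~\cite{MV2} have steps which depend on the node. For them we show that all later values of $P_k$ along its own lattice are positive Laurent polynomials in a fixed finite set of values (Theorem~\ref{xxxthm}). We do not claim that the values in this set are independent.

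Let us outline the method. We replace the Dynkin diagram by a tree, usually infinite, in which each vertex of colour $i$ has $-a_{ij}$ neighbours of colour $j$. One generation at the node $i$ lifts to simultaneous generation at all vertices of colour $i$, and a given $P_k$ depends only on a finite part of the tree. A finite tree is the diagram of a simply-laced Kac--Moody algebra. There the equations are solved by matrix elements of fundamental representations, and these are positive by a theorem of Lusztig~\cite{Lu}. Because a tree has no cycles, the same argument accommodates the shifts in the difference equations.

Several ingredients are known. The description of populations by flag varieties is due to Mukhin and Varchenko~\cite{MV3} and to Frenkel~\cite{Fr}; for its formulation by generalized minors see~\cite{Ze}. The identity between minors that we use is that of~\cite{FZ1,Wi}, and our change of variables~\eqref{tdef} has the form of the Chamber Ansatz~\cite{BZ}. For $\mathrm{SL}_{r+1}$, Schechtman and Varchenko~\cite{SV} related generation to Lusztig's coordinates and obtained a positive structure on the population. Simultaneous generation at non-adjacent nodes was used, for diagram automorphisms, in~\cite{MV1,VY}, and infinite unfoldings were used for acyclic sign-skew-symmetric cluster algebras in~\cite{HL}. Finally, when $A$ is symmetrizable and the shifts come from an ordering of $I$, the difference equations with unit step are exchange relations in the cluster algebras of~\cite{BFZ,SW,Wi}. In that case positivity of the individual \emph{values} of $P_k$ can also be deduced from~\cite{GHKK,LS}; compare~\cite{DK} in type~$A$.

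In Section~\ref{A1sec} we return to~\eqref{bc}. The tree is then a line, and the matrix elements can be written down. The result is a formula for the Burchnall--Chaundy polynomials, and for their difference analogue, as a sum over tableaux (Theorem~\ref{tabthm}).

\section{Generation and unfolding}

\subsection{Cartan matrices}

Let $I$ and $A$ be as in the introduction, and put $b_{ij}:=-a_{ij}$ for $i\neq j$. The matrix $A$ is a \emph{generalized Cartan matrix} if
\begin{gather}
 b_{ij}=0\quad\Longleftrightarrow\quad b_{ji}=0. \label{gcm}
\end{gather}
Throughout the paper we fix a word $(i_1,\dots,i_m)$ in the alphabet $I$. It need not be reduced. Let $c_1,\dots,c_m$ be indeterminates, and let
\begin{gather*}
 \Lp:=\Z_{\geq0}\big[c_1^{\pm1},\dots,c_m^{\pm1}\big]
\end{gather*}
be the semiring of Laurent polynomials with non-negative integer coefficients.

\subsection{Generation with prescribed values}\label{gensec}

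Let $R$ be a commutative $\Q$-algebra in which the $c_k$ are invertible, and let $T_i\in R[[x]]$, $i\in I$. We define tuples $\bm y^k=(y_i^k)_{i\in I}$, $k=0,\dots,m$, as follows. Put $y_i^0=1$ for all $i$. For $k\geq1$ and $i=i_k$, put $y_j^k=y_j^{k-1}$ if $j\neq i$, and let $y_i^k=P_k$ be the solution of
\begin{gather}
 \Wr\big(y_i^{k-1},P_k\big)=T_i\prod_{j\neq i}\big(y_j^{k-1}\big)^{b_{ij}},\qquad P_k(0)=c_k. \label{wr}
\end{gather}
The constant term of $y_i^{k-1}$ is $1$ or one of the $c_l$, so $y_i^{k-1}$ is invertible in $R[[x]]$. Equation~\eqref{wr} prescribes the derivative and the constant term of $P_k/y_i^{k-1}$. Hence it has exactly one solution in $R[[x]]$.

\begin{rem}
Other initial tuples are included in this setting. If the $y_i^0$ are arbitrary invertible series, then the ratios $y_i^k/y_i^0$ obey the Wronskian equations~\eqref{wr} with trivial initial tuple and with $T_i\prod_{j\in I}(y_j^0)^{-a_{ij}}$ in place of $T_i$.
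\end{rem}

\subsection{The unfolded diagram}\label{unfoldsec}

\begin{defn}
An \emph{unfolding} of $A$ is a tree in which each vertex $v$ has a colour $\bar v\in I$, such that a vertex of colour $i$ has no neighbour of colour $i$ and has exactly $b_{ij}$ neighbours of colour $j$, for each $j\neq i$.
\end{defn}

\begin{lem}\label{treelem}
If~\eqref{gcm} holds, then $A$ has an unfolding with a vertex $o$ of any prescribed colour.
\end{lem}

\begin{proof}
We build the tree outwards from $o$. Give $o$ the required neighbours. Suppose a vertex $w$ of colour $j$ has just been attached to a parent of colour $i$. Then $b_{ij}\geq1$, so $b_{ji}\geq1$ by~\eqref{gcm}. We may therefore give $w$ exactly $b_{jl}-\delta_{li}$ children of colour $l$, for each $l\neq j$.
\end{proof}

We take $o$ of colour $i_m$ and write $|v|$ for the distance from $o$ to $v$. Let $\Gamma$ be the finite tree formed by the vertices with $|v|\leq m$. We write $v\sim w$ when $v$ and $w$ are adjacent in~$\Gamma$. A vertex with $|v|<m$ has all of its neighbours in $\Gamma$.

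\section{Minors on a tree}

\subsection{The Kac--Moody algebra of \texorpdfstring{$\Gamma$}{Gamma}}

Let $\g$ be the derived Kac--Moody algebra over $\Q$ whose Dynkin diagram is the simply-laced graph $\Gamma$, with Chevalley generators $e_v$, $f_v$, $h_v$ \cite{Kac}. For each vertex $v$, let $L_v$ be the irreducible module generated by a vector $\eta_v$ with $e_w\eta_v=0$ and $h_w\eta_v=\delta_{vw}\eta_v$ for all $w$. It is integrable, and
\begin{gather}
 f_v^2\eta_v=0,\qquad f_w\eta_v=0\quad\text{for }w\neq v. \label{hw}
\end{gather}
It carries a symmetric bilinear form for which $e_w$ and $f_w$ are adjoint and $(\eta_v,\eta_v)=1$. For an operator $g$ on $L_v$ we put
\begin{gather*}
 \Delta_v(g):=(\eta_v,g\eta_v).
\end{gather*}
This is the coefficient of $\eta_v$ in $g\eta_v$. By~\eqref{hw},
\begin{gather}
 \Delta_v\big(e_v^2g\big)=0,\qquad \Delta_v(e_wg)=0\quad\text{for }w\neq v. \label{lw}
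\end{gather}
We shall use the following property of the canonical basis, specialized at $q=1$.

\begin{thm}[{\cite[Theorems~14.4.11 and~22.1.7, Section~33.1]{Lu}}]\label{lusztig}
An irreducible integrable highest weight module over a simply-laced Kac--Moody algebra has a basis of weight vectors, containing the highest weight vector, in which all the divided powers $e_w^n/n!$ and $f_w^n/n!$ have non-negative integer matrices.
\end{thm}

\subsection{An identity between minors}

Extend scalars to a commutative $\Q$-algebra $S$. Suppose that an operator $g$ is given on every finite tensor product of the modules $L_v$. We call $g$ \emph{group-like} if it acts on tensor products factor by factor, and if on any finite set of vectors it agrees with some element of $U(\g)\otimes S$. The operators $\exp(se_v)$ and $\exp(sf_v)$, $s\in S$, are group-like, and so is a product of group-like operators.

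The next lemma is a case of the identity of~\cite{FZ1,Wi}. We include the proof, since our operators need not belong to a Kac--Moody group.

\begin{lem}\label{minorlem}
If $g$ is group-like, then
\begin{gather*}
 \Delta_v(g)\,\Delta_v(e_vgf_v)-\Delta_v(e_vg)\,\Delta_v(gf_v)=\prod_{w\sim v}\Delta_w(g).
\end{gather*}
\end{lem}

\begin{proof}
Consider the vectors
\begin{gather*}
 \xi:=\eta_v\otimes f_v\eta_v-f_v\eta_v\otimes\eta_v,\qquad \xi':=\bigotimes_{w\sim v}\eta_w .
\end{gather*}
Both are killed by every $e_w$. On both, $h_w$ acts by $1$ if $w\sim v$ and by $0$ otherwise. For the product forms we have $(\xi,\xi)=2$ and $(\xi',\xi')=1$. By the triangular decomposition of $U(\g)$, the ratio $(\xi,u\xi)/(\xi,\xi)$ depends only on $u\in U(\g)$ and on the weight of $\xi$, and likewise for $\xi'$. Therefore $(\xi,g\xi)=2(\xi',g\xi')$. Expanding both sides factor by factor gives the lemma.
\end{proof}

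\subsection{The operators \texorpdfstring{$Y_k$}{Yk}}\label{Ysec}

Suppose we are given invertible scalars $\zeta_v^k$, for $v\in\Gamma$ and $k=0,\dots,m$, with $\zeta_v^0=1$ and with $\zeta_v^k=\zeta_v^{k-1}$ whenever $\bar v\neq i_k$. For $\bar v=i_k$ define
\begin{gather}
 t_{k,v}:=\frac{\prod_{w\sim v}\zeta_w^{k-1}}{\zeta_v^{k-1}\,\zeta_v^k}, \label{tdef}
\end{gather}
and put
\begin{gather*}
 Y_0:=1,\qquad Y_k:=Y_{k-1}\prod_{\bar v=i_k}\exp(t_{k,v}f_v).
\end{gather*}
The factors in this product commute, because vertices of the same colour are not adjacent. By~\eqref{hw},
\begin{gather}
 Y_k\eta_v=\begin{cases}Y_{k-1}(1+t_{k,v}f_v)\eta_v&\text{if }\bar v=i_k,\\ Y_{k-1}\eta_v&\text{otherwise.}\end{cases} \label{Yeta}
\end{gather}

\begin{lem}\label{poslem}
Let $u$ be a product of divided powers of the $e_w$. Then $\Delta_v(uY_k)$ is a polynomial in the $t_{l,w}$ with non-negative integer coefficients. It equals $1$ if $u=1$, and it vanishes if the total degree of $u$ exceeds a bound depending only on $\Gamma$ and on the word.
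\end{lem}

\begin{proof}
By integrability, $Y_k\eta_v$ is the sum of $\eta_v$ and finitely many other terms. Each of these is a monomial in the $t_{l,w}$ times a non-empty product of divided powers of the $f_w$ applied to $\eta_v$. Such a term contributes only if its degree equals that of $u$. Its contribution is then a non-negative integer multiple of the monomial, by Theorem~\ref{lusztig}.
\end{proof}

\section{Positivity: the differential case}

\subsection{Iterated integrals}

For a word $\bm j=(j_1,\dots,j_n)$ in $I$, define $J_{\bm j}\in R[[x]]$ by
\begin{gather*}
 J_\varnothing:=1,\qquad J_{(j_1,\dots,j_n)}(x):=\int_0^xT_{j_1}(s)\,J_{(j_2,\dots,j_n)}(s)\,ds.
\end{gather*}

\begin{thm}\label{mainthm}
Let $A$ be a generalized Cartan matrix. There exist $C_{k,\bm j}\in\Lp$, independent of the $T_i$ and zero for all but finitely many $\bm j$, such that the solution of~\eqref{wr} is
\begin{gather*}
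 P_k(x)=\sum_{\bm j}C_{k,\bm j}\,J_{\bm j}(x),\qquad k=1,\dots,m.
\end{gather*}
\end{thm}

\begin{proof}
By truncating the word we may assume $k=m$. Let $\Gamma$ be as in Section~\ref{unfoldsec}. In Section~\ref{Ysec} take $\zeta_v^k:=y_{\bar v}^k(0)$, so that each $t_{k,v}$ is a Laurent monomial in $c_1,\dots,c_m$. Put
\begin{gather*}
 U(x):=\sum_{n\geq0}\ \sum_{v_1,\dots,v_n\in\Gamma}J_{(\bar v_1,\dots,\bar v_n)}(x)\,e_{v_1}\cdots e_{v_n}.
\end{gather*}
On any vector in a tensor product of the $L_v$ this sum is finite. It is the unique solution of
\begin{gather}
 U'=\Big(\sum_{v\in\Gamma}T_{\bar v}\,e_v\Big)U,\qquad U(0)=1. \label{ode}
\end{gather}
By uniqueness and the Leibniz rule, $U$ acts on tensor products factor by factor. So $U$ is group-like over $S=R[[x]]$. Define
\begin{gather*}
 z_v^k:=\zeta_v^k\,\Delta_v(UY_k).
\end{gather*}

\begin{lem}\label{treewr}
We have $z_v^0=1$ and $z_v^k(0)=\zeta_v^k$. If $\bar v\neq i_k$ then $z_v^k=z_v^{k-1}$. If $\bar v=i_k$ then
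\begin{gather*}
 \Wr\big(z_v^{k-1},z_v^k\big)=T_{\bar v}\prod_{w\sim v}z_w^{k-1}.
\end{gather*}
\end{lem}

\begin{proof}
The first three statements follow from $U\eta_v=\eta_v$, Lemma~\ref{poslem} and~\eqref{Yeta}. Let $\bar v=i_k$ and $g:=UY_{k-1}$. By~\eqref{Yeta}, $\Delta_v(UY_k)=\Delta_v(g)+t_{k,v}\Delta_v(gf_v)$. By~\eqref{ode} and~\eqref{lw},
\begin{gather*}
 \Delta_v(g)'=T_{\bar v}\,\Delta_v(e_vg),\qquad \Delta_v(gf_v)'=T_{\bar v}\,\Delta_v(e_vgf_v).
\end{gather*}
Hence Lemma~\ref{minorlem} gives
\begin{gather*}
 \Wr\big(z_v^{k-1},z_v^k\big)=\zeta_v^{k-1}\zeta_v^k\,t_{k,v}\,T_{\bar v}\prod_{w\sim v}\Delta_w(g).
\end{gather*}
By~\eqref{tdef} this is the stated expression.
\end{proof}

We now claim that
\begin{gather}
 z_v^k=y_{\bar v}^k\qquad\text{whenever }|v|\leq m-k. \label{fold}
\end{gather}
This is clear for $k=0$. Suppose it holds for $k-1$, and let $|v|\leq m-k$. If $\bar v\neq i_k$, neither side changes at the $k$th step. Suppose $\bar v=i_k=i$. Since $|v|<m$, the vertex $v$ has exactly $b_{ij}$ neighbours of colour $j$ in $\Gamma$, and each of them has $|w|\leq m-k+1$. By Lemma~\ref{treewr} and the inductive hypothesis, $z_v^k$ therefore solves~\eqref{wr}. By uniqueness it equals $P_k$, which proves~\eqref{fold}.

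Taking $v=o$ and $k=m$, we obtain
\begin{gather}
 P_m=c_m\,\Delta_o(UY_m). \label{formula}
\end{gather}
So the theorem holds with
\begin{gather*}
 C_{m,(j_1,\dots,j_n)}=c_m\sum_{\bar v_1=j_1,\ \dots,\ \bar v_n=j_n}\Delta_o(e_{v_1}\cdots e_{v_n}Y_m).
\end{gather*}
By Lemma~\ref{poslem} these elements lie in $\Lp$ and vanish for large $n$.
\end{proof}

\begin{cor}\label{taylor}
Let $A$ be a generalized Cartan matrix. Each derivative $P_k^{(n)}(0)$ is a polynomial in the $T_i^{(r)}(0)$ with coefficients in $\Lp$. If the $T_i$ are polynomials, then so are the $P_k$.
\end{cor}

\begin{proof}
Consider the series all of whose derivatives at $0$ are polynomials in the $T_i^{(r)}(0)$ with non-negative integer coefficients. This class contains the $T_i$ and is closed under products and under $\int_0^x$. So it contains every $J_{\bm j}$. The second statement holds because the sum in Theorem~\ref{mainthm} is finite.
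\end{proof}

The hypothesis on $A$ is necessary.

\begin{prop}\label{conv}
Suppose $b_{ij}>0$ and $b_{ji}=0$. Take $T_i=T_j=1$ and the word $(i,j,i)$. Then $P_3$ is not a polynomial, and $P_3^{(n)}(0)\notin\Lp$ for infinitely many $n$.
\end{prop}

\begin{proof}
Put $b=b_{ij}$. We have $P_1=x+c_1$, $P_2=x+c_2$ and $P_1P_3'-P_3=P_2^b$. Differentiating gives $P_3''=bP_2^{b-1}/P_1$. At $c_1=1$, $c_2=2$ this is the sum of a polynomial and $b/(1+x)$, so infinitely many of its Taylor coefficients are negative.
\end{proof}

\subsection{Real populations}

In this subsection $A$ is a generalized Cartan matrix, the $T_i$ are non-zero real polynomials with non-negative coefficients, and the $c_k$ are non-zero real numbers.

\begin{cor}\label{realcor}
Suppose the word $(i_1,\dots,i_m)$ is reduced in the Weyl group of $A$. Then the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[(i)] all the $c_k$ are positive;
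\item[(ii)] none of the $P_k$ has a root in $[0,\infty)$;
\item[(iii)] all the $P_k$ have non-negative coefficients.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary~\ref{taylor} shows that (i) implies (iii), and (iii) implies (ii) since $c_k\neq0$. To see that (ii) implies (i), it suffices to show that each $P_k$ has positive leading coefficient.

This follows from the degree count of~\cite{MV1}. Choose simple roots and coroots with $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$, and a weight $\mu^0$ with $\langle\mu^0,\alpha_i^\vee\rangle=1+\deg T_i$. Put $\mu^k:=\mu^0-\sum_j(\deg y_j^k)\alpha_j$. Assume inductively that $\mu^{k-1}=s_{i_{k-1}}\cdots s_{i_1}\mu^0$ and that all the $y_j^{k-1}$ have positive leading coefficients. Let $i=i_k$. Since the word is reduced, the coroot $s_{i_1}\cdots s_{i_{k-1}}\alpha_i^\vee$ is positive \cite[Lemma~3.11]{Kac}. So $d:=\langle\mu^{k-1},\alpha_i^\vee\rangle$ is a positive integer. By~\eqref{wr}, the derivative of $P_k/y_i^{k-1}$ is asymptotic to a positive multiple of $x^{d-1}$ as $x\to+\infty$. Hence $P_k$ has positive leading coefficient and degree $\deg y_i^{k-1}+d$. The latter says that $\mu^k=s_i\mu^{k-1}$, which completes the induction.
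\end{proof}

\begin{cor}
Suppose the word is reduced and all $T_i=1$. Then no non-zero derivative of $P_m$ has a real root to the right of the largest real root of $P_1P_2\cdots P_m$.
\end{cor}

\begin{proof}
The product has a real root because $P_1$ is linear. Let $x_0$ exceed all its real roots. The Wronskian equations are now invariant under translation, so $P_m(x+x_0)$ has non-negative coefficients by Corollary~\ref{realcor}. Its non-zero derivatives are therefore positive for $x>0$.
\end{proof}

\section{Positivity: the difference case}\label{diffsec}

\subsection{Discrete Wronskians and schedules}

Suppose we are given a step $d_i>0$ for each $i\in I$, and a multiset $S_{ij}$ of $b_{ij}$ real numbers for each $i\neq j$. We define the tuples $\bm y^k$ as in Section~\ref{gensec}, but replace the Wronskian equation, for $i=i_k$, by
\begin{gather}
 y_i^{k-1}(x)P_k(x+d_i)-y_i^{k-1}(x+d_i)P_k(x)=T_i(x)\prod_{j\neq i}\ \prod_{s\in S_{ij}}y_j^{k-1}(x+s). \label{dwr}
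\end{gather}
The functions take values in a field of characteristic zero. Their domain will be $\Z_{\geq0}$ in Section~\ref{unitsec} and $\R$ in Section~\ref{xxxsec}.

To lift~\eqref{dwr} to the tree $\Gamma$ we give every vertex its own clock. Choose starting times $x_v$, $v\in\Gamma$, and a finite word $(w_1,\dots,w_L)$ in the vertices of $\Gamma$. For $l=0,\dots,L$ put
\begin{gather*}
 x_v[l]:=x_v+d_{\bar v}\cdot\#\{r\leq l\colon w_r=v\}.
\end{gather*}

\begin{defn}
These data form a \emph{schedule} if the following holds whenever $w_l=v$ and $|v|<m$. For each $j\neq\bar v$, the differences $x_w[l-1]-x_v[l-1]$, taken over the neighbours $w$ of $v$ of colour $j$, form the multiset $S_{\bar vj}$.
\end{defn}

Given a schedule and a solution of~\eqref{dwr}, set
\begin{gather*}
 \zeta_v^k:=y_{\bar v}^k(x_v),\qquad \tau_l:=T_{\bar w_l}\big(x_{w_l}[l-1]\big),\qquad U_l:=\exp(\tau_le_{w_l})\cdots\exp(\tau_1e_{w_1}).
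\end{gather*}
Assume that the $\zeta_v^k$ are non-zero, so that the operators $Y_k$ of Section~\ref{Ysec} are defined, and put
\begin{gather*}
 z_v^k[l]:=\zeta_v^k\,\Delta_v(U_lY_k).
\end{gather*}

\begin{prop}\label{schedprop}
Suppose that all the $z_v^k[l]$ are non-zero, or that all the $y_{\bar v}^k(x_v[l])$ are non-zero. Then
\begin{gather*}
 P_m(x_o[L])=P_m(x_o)\,\Delta_o(U_LY_m).
\end{gather*}
\end{prop}

\begin{proof}
We have $z_v^0[l]=1$ and $z_v^k[0]=\zeta_v^k$. By~\eqref{Yeta}, $z_v^k[l]=z_v^{k-1}[l]$ unless $\bar v=i_k$. By~\eqref{lw}, $z_v^k[l]=z_v^k[l-1]$ unless $w_l=v$.

Suppose $\bar v=i_k$ and $w_l=v$, and let $g:=U_{l-1}Y_{k-1}$. The function
\begin{gather*}
 F(\tau,t):=\Delta_v\big((1+\tau e_v)\,g\,(1+tf_v)\big)
\end{gather*}
satisfies $F(0,0)F(\tau,t)-F(\tau,0)F(0,t)=\tau t\prod_{w\sim v}\Delta_w(g)$, by Lemma~\ref{minorlem}. Put $\tau=\tau_l$ and $t=t_{k,v}$. Using~\eqref{lw}, \eqref{tdef} and~\eqref{Yeta}, we find
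\begin{gather}
 z_v^{k-1}[l-1]\,z_v^k[l]-z_v^{k-1}[l]\,z_v^k[l-1]=\tau_l\prod_{w\sim v}z_w^{k-1}[l-1]. \label{treed}
\end{gather}

We show by induction on $k$, and for fixed $k$ by induction on $l$, that
\begin{gather*}
 z_v^k[l]=y_{\bar v}^k(x_v[l])\qquad\text{whenever }|v|\leq m-k.
\end{gather*}
By the first paragraph, only the case $\bar v=i_k$, $w_l=v$ needs an argument. Compare~\eqref{treed} with~\eqref{dwr} at $x=x_v[l-1]$. By the definition of a schedule and the inductive hypotheses, these are the same linear equation, for $z_v^k[l]$ and for $P_k(x_v[l])$ respectively. The coefficient of the unknown is $z_v^{k-1}[l-1]=y_{\bar v}^{k-1}(x_v[l-1])$, which is non-zero under either assumption. So the two unknowns are equal. The proposition is the case $v=o$, $k=m$, $l=L$.
\end{proof}

\subsection{Equations with unit step}\label{unitsec}

Let $d_i=1$ for all $i$, and let $S_{ij}$ consist of $b_{ij}^-$ zeros and $b_{ij}^+$ ones. The right-hand side of~\eqref{dwr} is then
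\begin{gather*}
 T_i(x)\prod_{j\neq i}y_j^{k-1}(x)^{b_{ij}^-}\,y_j^{k-1}(x+1)^{b_{ij}^+}.
\end{gather*}
We take $x\in\Z_{\geq0}$, impose $P_k(0)=c_k$, and regard all the values $T_i(x)$ as indeterminates. Equation~\eqref{dwr} determines $P_k$ provided none of $P_1,\dots,P_{k-1}$ takes the value zero. The relevant condition on the exponents is
\begin{gather}
 b_{ij}^+=0\quad\Longleftrightarrow\quad b_{ji}^-=0\qquad\text{for all }i\neq j. \label{dgcm}
\end{gather}

\begin{rem}\label{VWrem}
Both difference equations of~\cite{VW} are of this kind, with $I=\Z/2\Z$ and $i_k\equiv k$. The first is
\begin{gather}
 Q_{k-2}(x)Q_k(x+1)-Q_{k-2}(x+1)Q_k(x)=Q_{k-1}(x)Q_{k-1}(x+1), \label{dbc}
\end{gather}
for which all $b_{ij}^\pm=1$. The second is $R_{k-2}(x-1)R_k(x+1)-R_{k-2}(x+1)R_k(x-1)=R_{k-1}(x)^2$. Put $P_k(x)=R_k(2x)$ for even $k$ and $P_k(x)=R_k(2x+1)$ for odd $k$. It then becomes the case $b_{01}^-=b_{10}^+=2$, $b_{01}^+=b_{10}^-=0$.
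\end{rem}

For non-constant monomials $M_1,\dots,M_r$ in the functions $T_i$, define the iterated sum
\begin{gather*}
 \Sigma_{M_1,\dots,M_r}(x):=\sum_{x>x_1>\dots>x_r\geq0}M_1(x_1)\cdots M_r(x_r).
\end{gather*}

\begin{thm}\label{unitthm}
Suppose~\eqref{dgcm} holds. Then all the $P_k$ are defined, and $P_k-c_k$ is a finite linear combination of iterated sums $\Sigma_{M_1,\dots,M_r}$, $r\geq1$, with coefficients in $\Lp$.

If~\eqref{dgcm} fails, then for some word of length three the value $P_3(2)$ does not belong to the ring $\mathcal R$ generated by the $c_k^{\pm1}$ and the values of the $T_i$.
\end{thm}

\begin{proof}
Assume~\eqref{dgcm}. We first construct an unfolding whose edges are oriented in such a way that each vertex of colour $i$ has $b_{ij}^+$ incoming edges from colour $j$ and $b_{ij}^-$ outgoing edges to colour $j$. This is done as in Lemma~\ref{treelem}. Condition~\eqref{dgcm} guarantees that the edge joining a new vertex to its parent is one of the edges which that vertex is required to have.

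An oriented tree has no oriented cycle. So we can list the vertices of $\Gamma$ as $v_1,\dots,v_n$ in such a way that every edge points to its later end. Take all starting times equal to $0$, and take the word $(v_1,\dots,v_n)$ repeated $x$ times. When a vertex is about to advance, its earlier neighbours are one unit ahead of it and its later neighbours are level with it. So this is a schedule.

By induction on $m$ we may assume the first statement for $P_1,\dots,P_{m-1}$. Their values are then non-zero, so $P_m$ is defined. The $t_{k,v}$ are Laurent monomials in the $c_k$. By Lemma~\ref{poslem}, each $z_v^k[l]$ is the sum of the monomial $\zeta_v^k$ and terms with non-negative coefficients, so it is non-zero. Proposition~\ref{schedprop} now gives
\begin{gather}
 P_m(x)=c_m\,\Delta_o\big(X(x-1)\cdots X(1)X(0)\,Y_m\big), \label{dformula}
\end{gather}
where $X(x):=\exp(T_{\bar v_n}(x)e_{v_n})\cdots\exp(T_{\bar v_1}(x)e_{v_1})$. Write $X=1+N$. Then
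\begin{gather*}
 X(x-1)\cdots X(0)=\sum_{r\geq0}\ \sum_{x>x_1>\dots>x_r\geq0}N(x_1)\cdots N(x_r).
\end{gather*}
Each term of $N$ is a non-constant monomial in the $T_i$ times a product of divided powers of the $e_v$ of the same total degree. The first statement follows from Lemma~\ref{poslem}.

Now suppose~\eqref{dgcm} fails. Then for some $i\neq j$, either $b_{ij}^+>0=b_{ji}^-$ or $b_{ij}^->0=b_{ji}^+$. Take the word $(i,j,i)$. We have
\begin{gather*}
 P_1(x+1)-P_1(x)=T_i(x),\qquad P_2(x+1)-P_2(x)=T_j(x)P_1(x)^{b_{ji}^-}P_1(x+1)^{b_{ji}^+},
\end{gather*}
and $P_3(1)\in\mathcal R$. Suppose that $P_3(2)\in\mathcal R$ too. We work in the integral domain $\mathcal R/(P_1(1))$, in which $T_i(0)=-c_1$ and $P_1(2)=T_i(1)$. After cancelling $c_1$ and $T_i(1)$, equation~\eqref{dwr} for $P_3$ at $x=0$ and at $x=1$ gives two expressions for $-P_3(1)$. Thus
\begin{gather}
 P_2(0)^{b_{ij}^-}P_2(1)^{b_{ij}^+}=P_2(1)^{b_{ij}^-}P_2(2)^{b_{ij}^+}. \label{obstr}
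\end{gather}
Note that $P_2(1)\neq0$ in this ring. In the first case $P_2(2)=P_2(1)+T_j(1)T_i(1)^{b_{ji}^+}$, so the right-hand side of~\eqref{obstr} depends on $T_j(1)$ and the left-hand side does not. In the second case put $T_j(1)=0$. Then~\eqref{obstr} says that $c_2$ and $c_2+T_j(0)c_1^{b_{ji}^-}$ have the same $b_{ij}^-$th power. Both cases are impossible.
\end{proof}

\begin{cor}\label{newton}
Assume~\eqref{dgcm}, and write
\begin{gather*}
 T_i(x)=\sum_{n\geq0}T_{i,n}\binom xn,\qquad P_k(x)=\sum_{n\geq0}P_{k,n}\binom xn .
\end{gather*}
Then each $P_{k,n}$ is a polynomial in the $T_{i,r}$ with coefficients in $\Lp$. If the $T_i$ are specialized to polynomials in $x$, then the $P_k$ become polynomials in $x$.
\end{cor}

\begin{proof}
The product $\binom xa\binom xb$ is a finite combination of the $\binom xn$ with non-negative integer coefficients, as one sees by counting pairs of subsets according to their union. Also $\sum_{0\leq s<x}\binom sn=\binom x{n+1}$. So both statements hold for iterated sums, and we apply Theorem~\ref{unitthm}.
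\end{proof}

\subsection{The XXX equations}\label{xxxsec}

Now let $A$ be a symmetrizable generalized Cartan matrix, and choose the steps so that $d_ib_{ij}=d_jb_{ji}$. Write this common value as $2H_{ij}$, and let $H\geq0$ be an upper bound for the $H_{ij}$. Take
\begin{gather*}
 S_{ij}:=\{\,pd_i-H_{ij}\colon p=1,\dots,b_{ij}\,\}.
\end{gather*}
Up to the sign of the Wronskian, \eqref{dwr} is then the equation which generates solutions of the XXX Bethe equations in~\cite{MV2}. Let $T_i,P_k\colon\R\to\C$ satisfy it for all real $x$.

\begin{thm}\label{xxxthm}
There is a finite set $E\subset[-mH,mH]$, depending only on $A$, the steps and the word, with the following property. For each $N\in\Z_{\geq0}$ there is an identity
\begin{gather*}
 P_m(x+Nd_{i_m})=P_m(x)+F_N,
\end{gather*}
where $F_N$ is a universal polynomial, with non-negative integer coefficients, in the quantities $P_k(x+s)^{\pm1}$, $s\in E$, and in finitely many values of the $T_i$ on $[x-mH,\infty)$. This identity holds in each of the following two situations:
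\begin{enumerate}\itemsep=0pt
\item[(a)] no $P_k$ vanishes on $[x-mH,\infty)$;
\item[(b)] all the $P_k$ are positive on $x+E$, and all the $T_i$ are non-negative on $[x-mH,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
By translation we may take $x=0$. We construct starting times with $x_o=0$ and $|x_v|\leq mH$. Then, for each $N$, we construct a schedule with these starting times in which $o$ occurs $N$ times.

Consider an edge joining $v$, of colour $i$, to $w$, of colour $j$. By a \emph{staircase} for this edge we mean a path in the plane of the two clocks which is made of the segments
\begin{gather*}
 [u-H_{ij},u+H_{ij}]\times\{u\},\qquad \{u+H_{ij}\}\times[u,u+2H_{ij}],
\end{gather*}
where $u$ runs over a coset of $2H_{ij}\Z$. The first coordinate is the clock of $v$. Exchanging the two coordinates turns a staircase into a staircase. We call the coset of the numbers $u+H_{ij}$ the \emph{phase} of the edge at $v$, and the coset of the numbers $u$ its phase at $w$.

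We claim that one can choose starting times, and a staircase for each edge, so that
\begin{enumerate}\itemsep=0pt
\item[(1)] the point $(x_v,x_w)$ lies on the staircase of the edge $vw$;
\item[(2)] at each vertex $v$ of colour $i$, the edges leading to colour $j$ have distinct phases, all contained in $x_v+d_i\Z$.
\end{enumerate}
We work outwards from $x_o=0$. Suppose $x_v$ has been chosen, together with the staircase joining $v$ to its parent if it has one. The set $x_v+d_i\Z$ is a union of $b_{ij}$ cosets of $2H_{ij}\Z$. Give the edges from $v$ to its children of colour $j$ the cosets not already used by the parent. This fixes their staircases. For each child $w$, choose a point $(x_v,u)$ on a horizontal segment of the staircase, and put $x_w:=u$. Then $|x_w-x_v|\leq H_{ij}$. The phase of this edge at $w$ is $x_w+2H_{ij}\Z$, which is contained in $x_w+d_j\Z$ because $2H_{ij}=d_jb_{ji}$. This proves the claim. Let $E$ be the set of starting times.

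Next we choose a word in which $o$ occurs $N$ times and such that, for every edge $vw$, the point $(x_v[l],x_w[l])$ moves along its staircase. Begin with the word consisting of $N$ letters $o$, and add the other vertices one at a time, parents before children. To add a child $w$ of $v$, follow the staircase from $(x_v,x_w)$. By~(2) it splits into horizontal steps of length $d_{\bar v}$ and vertical steps of length $d_{\bar w}$. Immediately before each letter $v$, insert one letter $w$ for each vertical step which directly precedes the corresponding horizontal step. These insertions do not affect the edges already treated.

The result is a schedule. Indeed, suppose that $v$, with $|v|<m$ and colour $i$, advances from time $s$ to $s+d_i$. The clock of a neighbour $w$ of colour $j$ then shows the number $u$ in its phase for which $[s,s+d_i]\subset[u-H_{ij},u+H_{ij}]$. So $u+H_{ij}=s+pd_i$ for some $p\in\{1,\dots,b_{ij}\}$. By~(2), the $b_{ij}$ such neighbours give distinct values of $p$. Hence the differences $u-s$ form the set $S_{ij}$.

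By Lemma~\ref{poslem}, each $\Delta_v(U_lY_k)-1$ is a polynomial with non-negative integer coefficients in the $\tau_r$ and the $t_{r,w}$. The latter are Laurent monomials in the values of $P_1,\dots,P_m$ on $E$. In case~(b) all the $z_v^k[l]$ are therefore positive. In case~(a) all the $y_{\bar v}^k(x_v[l])$ are non-zero. In both cases Proposition~\ref{schedprop} applies, and gives the theorem.
\end{proof}

\section{The case of type \texorpdfstring{$A_1^{(1)}$}{A1(1)}: sums over tableaux}\label{A1sec}

Let $I=\Z/2\Z$, $b_{01}=b_{10}=2$, $T_0=T_1=1$ and $i_k\equiv k$. Write $P_k$ for the solution of~\eqref{bc} and $Q_k$ for the solution of~\eqref{dbc}, with $Q_{-1}=Q_0=1$ and $P_k(0)=Q_k(0)=c_k$. Put
\begin{gather*}
 t_k:=\frac{c_{k-1}^2}{c_{k-2}\,c_k},\qquad\text{where }c_{-1}=c_0=1.
\end{gather*}
For a box $\square$ of a Young diagram, in row $r$ and column $s$, let $\operatorname{ct}(\square):=s-r$ be its content and $h(\square)$ its hook length.

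Let $\mathcal T_m$ be the set of all fillings $\theta$ of Young diagrams, the empty one included, by numbers from $\{1,\dots,m\}$, such that the entries decrease strictly along rows and down columns, and
\begin{gather*}
 \theta(\square)\equiv m+\operatorname{ct}(\square)\pmod 2\qquad\text{for every box.}
\end{gather*}
This set is finite. Fillings with such a parity condition are called chess tableaux; they were used to expand minors on the loop group of $\mathrm{SL}_2$ in~\cite{Sc}.

\begin{thm}\label{tabthm}
For all $m\geq1$,
\begin{gather*}
 P_m(x)=c_m\sum_{\theta\in\mathcal T_m}\ \prod_{\square}\frac{x\,t_{\theta(\square)}}{h(\square)},\qquad
 Q_m(x)=c_m\sum_{\theta\in\mathcal T_m}\ \prod_{\square}\frac{(x+\operatorname{ct}(\square))\,t_{\theta(\square)}}{h(\square)},
\end{gather*}
where the products are over the boxes of $\theta$.
\end{thm}

\begin{proof}
The tree $\Gamma$ is the path with vertices $-m,\dots,m$. Here $o=0$, and the vertex $v$ has colour $m+v$ modulo $2$. So $\g=\mathfrak{sl}_{2m+2}$ and $L_o=\bigwedge^{m+1}\Q^{2m+2}$. This module has a basis $|\lambda\rangle$ indexed by the Young diagrams in a square of side $m+1$, with $\eta_o=|\varnothing\rangle$. The operator $f_v$ adds a box of content $v$ and $e_v$ removes one, the result being zero when this is impossible.

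For $|v|<m$ we have $t_{k,v}=t_k$. In $Y_m|\varnothing\rangle$ the groups of factors act in the order $k=m,m-1,\dots,1$. The $k$th group adds an arbitrary set of addable boxes with contents congruent to $m-k$ modulo $2$. These contents have absolute value at most $m-k$, so the ends of $\Gamma$ play no role. Writing $k$ in the boxes added by the $k$th group, we obtain
\begin{gather*}
 Y_m|\varnothing\rangle=\sum_{\theta\in\mathcal T_m}\Big(\prod_\square t_{\theta(\square)}\Big)\,|\operatorname{shape}\theta\rangle .
\end{gather*}

In~\eqref{formula} we have $U=\exp(x\sum_ve_v)$. The coefficient of $|\varnothing\rangle$ in $U|\lambda\rangle$ is $x^{|\lambda|}/|\lambda|!$ times the number of standard tableaux of shape $\lambda$. By the hook length formula it equals $\prod_\square x/h(\square)$. This gives $P_m$.

For $Q_m$ we use~\eqref{dformula}. Each interior vertex must have one earlier and one later neighbour, so we list the vertices in the order $m,m-1,\dots,-m$. The operator $X$ then removes boxes in strictly decreasing order of content. In other words it removes an arbitrary horizontal strip. The coefficient of $|\varnothing\rangle$ in $X^x|\lambda\rangle$ is therefore the number of semistandard tableaux of shape $\lambda$ with entries at most $x$. By the hook content formula \cite[Corollary~7.21.4]{St} it equals $\prod_\square(x+\operatorname{ct}(\square))/h(\square)$.
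\end{proof}

For $m=2$ the set $\mathcal T_m$ has five elements, and the theorem gives
\begin{gather*}
 P_2=c_2+c_1^2x+c_1x^2+\frac{x^3}{3},\qquad Q_2=c_2+c_1^2x+c_1x^2+\frac{x^3-x}{3}.
\end{gather*}
The term $-x/3$ shows why the basis $\binom xn$, and not the basis of powers of $x$, appears in Corollary~\ref{newton}. For $m=3$ the first formula of the theorem gives~\eqref{P3}.

\end{document}
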